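\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cl}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newenvironment{subs}[1]{\vskip1.2ex\refstepcounter{equation}%
\noindent{\bf (\theequation)\quad #1.}\ }{\par}

\newcommand{\g}{\mathfrak g}
\newcommand{\ap}{\alpha}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\HW}{\widehat W}
\newcommand{\AD}{\mathfrak{Ad}}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\curle}{\preccurlyeq}

\begin{document}

\title{Minimax ideals and translates of the fundamental alcove}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ad-nilpotent ideal, affine Weyl group, alcove, Catalan arrangement}
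\subjclass[2020]{17B20, 17B22, 20F55}
\maketitle

\noindent
Let $\Delta$ be the root system of a complex simple Lie algebra $\g$, with
positive roots $\Delta^+$, simple roots $\Pi=\{\ap_1,\dots,\ap_p\}$ and highest
root $\theta=\sum_{i=1}^p c_i\ap_i$. The {\sf ad}-nilpotent ideals of a Borel
subalgebra of $\g$ correspond to the upper sets of the poset $\Delta^+$, which
we call {\it ideals\/} as well.

Shi \cite{shi} matched the ideals with the dominant regions of the Catalan
arrangement. Cellini and Papi \cite{CP1}, \cite{CP2} encoded them by the {\it
minimal\/} elements of the affine Weyl group $\HW$, and Sommers \cite{So}
encoded the ideals without simple roots by the {\it maximal\/} elements.
Panyushev \cite{Pa} then considered the {\it minimax\/} elements, which belong
to both classes, and the corresponding set of ideals $\AD_{mm}$. His main
enumerative theorem says that
\[
  \#\AD_{mm}=\frac1f\,[z]\prod_{i=0}^p\,(z^{-c_i}+1+z^{c_i}) . \tag{$*$}
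\]
Here $c_0=1$, $f$ is the index of the coroot lattice $Q^\vee$ in the coweight
lattice $P^\vee$, and $[z^k]$ extracts the coefficient of $z^k$. In the classical
types this leads to the Motzkin numbers and the numbers of directed animals.

The proof in \cite{Pa} has two parts. The results of Cellini--Papi and Sommers
identify $\AD_{mm}$ with the set of points of $Q^\vee$ in a polytope $D_{mm}$.
It is then checked, type by type, that $D_{mm}$ contains $f$ times as many points
of $P^\vee$ \cite[Theorem\,5.5]{Pa}. For this one writes down the congruences
that define $Q^\vee$ and finds a suitable permutation of the coordinates in each
case. A uniform argument is requested in \cite[Section\,7, Question\,4]{Pa}.

Our purpose is to replace both parts with one observation. Let $\cA$ be the
fundamental alcove and $L$ {\it any\/} coset of $Q^\vee$ in $P^\vee$. Then the
translates $\cA-y$, $y\in L$, form a system of representatives for the alcoves
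modulo the Weyl group. It follows that each of the $f$ cosets has exactly
$\#\AD_{mm}$ points in $D_{mm}$, and this is $(*)$. The complete proof is given in
Section~\ref{main}. It uses only the simple transitivity of the finite and affine
Weyl groups on chambers and alcoves.

Translating alcoves by coweights is an old device. It underlies the classical
formula $f\,p!\,c_1\cdots c_p$ for the order of the Weyl group \cite[4.9]{Hu} and
the volume formula of Lam and Postnikov \cite{LP}. For $L=Q^\vee$, our
parametrization is the known one recalled in \cite[Prop.\,2.3]{Pa}. The closest
result on the other cosets that I know of is due to Thiel and Williams \cite{TW};
see Section~\ref{concl}.

In Section~\ref{count}, we evaluate $(*)$ for all $\g$. In Section~\ref{gen}, the
same argument gives the distribution of the number of generators on $\AD_{mm}$,
which was found in \cite{Pa} for $\mathfrak{sl}_{n+1}$ and $\mathfrak{sp}_{2n}$.
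In particular, it is the same for $\mathfrak{sp}_{2n}$ and
$\mathfrak{so}_{2n+1}$, as was expected there. Section~\ref{heis} contains a short
proof of the other principal result of \cite{Pa}, the classification of the
elements and ideals of Heisenberg type. No result of \cite{Pa}, \cite{CP1},
\cite{CP2} or \cite{So} is used in the proofs.

\section{Notation and standard facts}\label{prelim}

\begin{subs}{Roots and alcoves}
Let $V$ be the Euclidean space spanned by $\Delta$, $W$ the Weyl group, and $\cC$
the open fundamental chamber. Recall that
$P^\vee=\{y\in V\mid (\ap,y)\in\BZ\ \ \forall\ap\in\Pi\}$. The group $\HW$
consists of the maps $x\mapsto v(x-r)$, one for each pair
$(v,r)\in W\times Q^\vee$.

We regard an {\it affine root\/} $\beta=\mu+k\delta$ ($\mu\in\Delta$, $k\in\BZ$) as
the function $\beta(x)=(\mu,x)+k$ on $V$, and set $w(\beta)=\beta\circ w^{-1}$ for
$w\in\HW$. With $\ap_0=\delta-\theta$, we have $\sum_{i=0}^p c_i\ap_i(x)=1$ for all
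$x$. The {\it alcoves\/} are the connected components of the set where no affine
root vanishes. One of them is the simplex
\[
   \cA=\{x\in V\mid \ap_i(x)>0,\ \ i=0,1,\dots,p\},
\]
and $\beta>0$ means that $\beta$ is positive on $\cA$. A translation by an element
of $P^\vee$ permutes the affine roots, and hence the alcoves. We need two facts
\cite[1.12, 4.5]{Hu}:
\begin{itemize}
\item[\sf (A)] $W$ acts simply transitively on the chambers;
\item[\sf (B)] $\HW$ acts simply transitively on the alcoves.
\end{itemize}
Each of the $p+1$ walls of an alcove $B$ is the zero set of a unique affine root
$\beta$ that is positive on $B$. We call $\beta(0)$, the coefficient of $\delta$ in
$\beta$, the {\it level\/} of this wall. An alcove is {\it tight\/} if all its
levels belong to $\{-1,0,1\}$, and {\it dominant\/} if it lies in $\cC$.
\end{subs}

\begin{subs}{Ideals and dominant elements}
We write $\mu\curle\gamma$ if $\gamma-\mu$ is a sum of simple roots or zero. An
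{\it ideal\/} is an upper set of $(\Delta^+,\curle)$. A dominant alcove $B$
determines the ideal
\[
   I(B)=\{\gamma\in\Delta^+\mid (\gamma,x)>1 \text{ for } x\in B\}.
\]
An element $w\in\HW$ is {\it dominant\/} if $w(\ap)>0$ for all $\ap\in\Pi$, i.e., if
$w^{-1}\cA$ is dominant. Its {\it first layer ideal\/} is
$I_w=\{\gamma\in\Delta^+\mid w(\delta-\gamma)<0\}=I(w^{-1}\cA)$.
\end{subs}

\begin{df}[{\cite[Sections\,2 and 4]{Pa}}]\label{def}
Let $w$ be dominant, and let $k_i$ be the coefficient of $\delta$ in
$w^{-1}(\ap_i)$, $0\le i\le p$. Then $w$ is {\it minimal\/} if all $k_i\ge-1$,
{\it maximal\/} if all $k_i\le1$, and {\it minimax\/} if both conditions hold. The
{\it minimax ideals\/} are the ideals $I_w$ with $w$ minimax.
\end{df}

The numbers $k_i=\ap_i(w(0))$ are the levels of $w^{-1}\cA$. Thus
$w\mapsto w^{-1}\cA$ identifies the minimax elements with the tight dominant
alcoves.

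\section{Minimax ideals and cosets of the coroot lattice}\label{main}

\noindent
The {\it Catalan arrangement\/} consists of the hyperplanes
$H_{\gamma,k}=\{x\mid(\gamma,x)=k\}$ with $\gamma\in\Delta^+$ and $|k|\le1$. An
alcove is therefore tight if and only if all its walls belong to this
arrangement. For an ideal $I$, put
\[
  R_I=\{x\in\cC\mid (\gamma,x)>1 \text{ for }\gamma\in I,\quad
  (\gamma,x)<1\text{ for }\gamma\in\Delta^+\setminus I\}.
\]

\begin{lm}\label{tight}
If $B$ is a tight dominant alcove, then $B=R_{I(B)}$. Hence $B\mapsto I(B)$ is a
bijection from the tight dominant alcoves onto $\AD_{mm}$.
\end{lm}
\begin{proof}
The convex set $R_{I(B)}$ contains $B$ and meets no hyperplane of the Catalan
arrangement. So it meets no wall of $B$, and it equals $B$. This makes the map
injective, and it is surjective by Definition~\ref{def}.
\end{proof}

\begin{lm}\label{key}
Let $L$ be a coset of $Q^\vee$ in $P^\vee$. Every $W$-orbit of alcoves contains
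$\cA-y$ for exactly one $y\in L$. The levels of $\cA-y$ are
$\ap_0(y),\dots,\ap_p(y)$.
\end{lm}
\begin{proof}
Fix $\lambda\in L$. Since $\cA-\lambda$ is an alcove, {\sf (B)} shows that every
alcove equals $v(\cA-\lambda-r)$ for a unique pair $(v,r)\in W\times Q^\vee$. Take
$y=\lambda+r$. The alcove $\cA-y$ is cut out by the affine roots
$x\mapsto\ap_i(x+y)$, whose values at $0$ are the $\ap_i(y)$.
\end{proof}

The polytope of \cite{Pa} is given by $-1\le(\ap,x)\le1$ for $\ap\in\Pi$ and
$0\le(\theta,x)\le2$. In our notation,
\[
   D_{mm}=\{x\in V\mid -1\le\ap_i(x)\le1,\ \ i=0,1,\dots,p\}.
\]

\begin{thm}\label{thm-main}
For every coset $L$ of $Q^\vee$ in $P^\vee$, we have
$\#\AD_{mm}=\#(D_{mm}\cap L)$. Consequently,
$\#(D_{mm}\cap P^\vee)=f\cdot\#(D_{mm}\cap Q^\vee)$, and formula $(*)$ holds.
\end{thm}
\begin{proof}
Because $W$ fixes the origin, all alcoves in a $W$-orbit have the same levels. By
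{\sf (A)}, exactly one of them is dominant. So, by Lemma~\ref{tight}, $\#\AD_{mm}$
is the number of $W$-orbits of tight alcoves. By Lemma~\ref{key}, this number is
$\#(D_{mm}\cap L)$.

Summing over the $f$ cosets gives $f\cdot\#\AD_{mm}=\#(D_{mm}\cap P^\vee)$.
Finally, the coordinates $y_i=\ap_i(y)$ identify $D_{mm}\cap P^\vee$ with the set
of solutions of
\begin{equation}\label{syst}
   c_0y_0+c_1y_1+\dots+c_py_p=1,\qquad y_i\in\{-1,0,1\},
\end{equation}
and the coefficient in $(*)$ counts these solutions.
\end{proof}

\section{The number of minimax ideals in each type}\label{count}

\noindent
Let $C_k=\frac1{k+1}\binom{2k}{k}$. As in \cite[Section\,5]{Pa}, we use the
standard expressions for the {\it Motzkin number\/} and for the number of {\it
directed animals\/} of size $n$:
\[
  M_n=\sum_{k\ge0}\binom n{2k}C_k,\qquad
  \dir_n=\sum_{k\ge0}\binom{n-1}k\binom k{\lfloor k/2\rfloor}.
\]

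\begin{thm}\label{values}
The number of minimax ideals is
\begin{itemize}
\item[\sf (i)] $M_n$ for $\mathfrak{sl}_{n+1}$;
\item[\sf (ii)] $\dir_n$ for $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n+1}$,
$n\ge2$;
\item[\sf (iii)] $2\,\dir_{n-2}+\dir_{n-1}$ for $\mathfrak{so}_{2n}$, $n\ge4$;
\item[\sf (iv)] $3,\,17,\,67,\,217,\,834$ for
$\mathbf G_2,\mathbf F_4,\mathbf E_6,\mathbf E_7,\mathbf E_8$, respectively.
\end{itemize}
\end{thm}
\begin{proof}
Set $U=z^{-1}+z$ and $T=z^{-2}+1+z^2$. Since
$[z]\,U(z^{-2}+z^2)^k=\binom k{\lfloor k/2\rfloor}$, we have
$\dir_m=[z]\,UT^{m-1}$.

(i) Here $f=n+1$, and the coefficient in $(*)$ is
\[
  [z](1+U)^{n+1}=\sum_{k}\frac{(n+1)!}{k!\,(k+1)!\,(n-2k)!}=(n+1)M_n .
\]

(ii) Here $f=2$ and the product is $(1+U)^2T^{n-1}$. As $T$ is even in $z$, only
the odd part $2U$ of $(1+U)^2$ contributes to the coefficient of $z$.

(iii) Here $f=4$ and the product is $(1+U)^4T^{n-3}$. The odd part of $(1+U)^4$ is
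$4U(1+U^2)=4U(T+2)$, so that $(*)$ equals $[z]\,(UT^{n-2}+2UT^{n-3})$.

(iv) Expanding the five products, we get the following.
\[
\begin{array}[b]{c|l|c|r}
 \g & c_0,\dots,c_p \text{ in increasing order} & f & \text{coefficient of } z\\ \hline
 \mathbf G_2 & 1,2,3 & 1 & 3\\
 \mathbf F_4 & 1,2,2,3,4 & 1 & 17\\
 \mathbf E_6 & 1,1,1,2,2,2,3 & 3 & 201\\
 \mathbf E_7 & 1,1,2,2,2,3,3,4 & 2 & 434\\
 \mathbf E_8 & 1,2,2,3,3,4,4,5,6 & 1 & 834
\end{array}\qedhere
\]
\end{proof}

\section{Generators of minimax ideals}\label{gen}

\noindent
Let $\Gamma(I)$ be the set of minimal elements, or {\it generators}, of an ideal
$I$, and $\Xi(I)$ the set of maximal elements of $\Delta^+\setminus I$. In this
section only, we use Shi's theorem \cite[Theorem\,1.4]{shi} that $R_I$ is
non-empty for every ideal $I$. The next lemma is a special case of
\cite[Theorem\,2.2]{dual} and \cite[6.3]{So}; we include a proof.

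\begin{lm}\label{walls}
Let $B$ be a tight dominant alcove and $I=I(B)$. Then $B$ has $\#\Gamma(I)$ walls
of level $-1$ and $\#\Xi(I)$ walls of level $1$.
\end{lm}
\begin{proof}
A wall of non-zero level meets $\overline\cC$, so it is of the form $H_{\gamma,1}$
with $\gamma\in\Delta^+$. Its level is $-1$ if $\gamma\in I$, and $1$ otherwise.
For any $\gamma\in\Delta^+$, the symmetric difference $I'$ of $I$ and $\{\gamma\}$
is an ideal if and only if $\gamma\in\Gamma(I)\cup\Xi(I)$. It remains to show that
$I'$ is an ideal if and only if $H_{\gamma,1}$ is a wall of $B$.

If it is a wall, then the alcove adjacent to $B$ across it is dominant, and its
ideal is $I'$. Conversely, let $I'$ be an ideal. A segment from a point of $B$ to
a point of $R_{I'}$ must meet a wall of $B$. This wall belongs to the Catalan
arrangement, and the only hyperplane of the arrangement that the segment meets
is $H_{\gamma,1}$.
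\end{proof}

\begin{thm}\label{refined}
For every simple Lie algebra,
\[
  \sum_{I\in\AD_{mm}}t^{\#\Gamma(I)}q^{\#\Xi(I)}
  =\frac1f\,[z]\prod_{i=0}^p\,(tz^{-c_i}+1+qz^{c_i}).
\]
\end{thm}
\begin{proof}
The proof of Theorem~\ref{thm-main} gives an $f$-to-one map from the solutions of
\eqref{syst} onto the tight dominant alcoves, under which $y_0,\dots,y_p$ become
the levels. Now apply Lemma~\ref{walls}.
\end{proof}

Write $\cF_{mm}(\g;t)$ for the value of this polynomial at $q=1$.

\begin{cl}
Put $S=tu^{-1}+1+u$. Then
\begin{gather*}
 \cF_{mm}(\mathfrak{sl}_{n+1};t)=\sum_{k\ge0}\binom n{2k}C_kt^k,\\
 \cF_{mm}(\mathfrak{sp}_{2n};t)=\cF_{mm}(\mathfrak{so}_{2n+1};t)
   =[u^0]\,(1+tu^{-1})\,S^{n-1},\\
 \cF_{mm}(\mathfrak{so}_{2n};t)=[u^0]\,(1+tu^{-1})(t^2u^{-1}+1+2t+u)\,S^{n-3}.
\end{gather*}
\end{cl}
\begin{proof}
Repeat the proof of Theorem~\ref{values} with $U=tz^{-1}+z$, $u=z^2$, and $S$ in
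place of $T$. Here $U/z=1+tu^{-1}$ and $1+U^2=t^2u^{-1}+1+2t+u$.
\end{proof}

For instance, $\cF_{mm}(\mathfrak{so}_8;t)=1+5t+3t^2$.

\section{Elements and ideals of Heisenberg type}\label{heis}

\noindent
Let $\cH=\{\gamma\in\Delta^+\mid(\gamma,\theta)>0\}$, and let
$s_0:x\mapsto s_\theta(x)+\theta^\vee$ be the reflection in $H_{\theta,1}$. The
elements $vs_0$ with $v\in W$, and the ideals contained in $\cH$, are said to be
{\it of Heisenberg type}. We prove here their classification
\cite[3.8--3.12]{Pa}. The approach through coset representatives and inversion
sets is the one Panyushev took later in \cite[Section\,4]{weight}, and I claim no
novelty for it.

Let $\Delta_l$ be the set of long roots. If $\nu\in\Delta_l$ and $\gamma\ne\pm\nu$
is a root, then $|(\gamma,\nu^\vee)|\le1$. Hence $\cH_1:=\cH\setminus\{\theta\}$
consists of the roots with $(\gamma,\theta^\vee)=1$, and
$\gamma\mapsto\theta-\gamma$ is an order-reversing involution of $\cH_1$. For
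$v\in W$, set $N(v)=\{\gamma\in\Delta^+\mid v(\gamma)<0\}$. Two more standard facts
are needed.
\begin{itemize}
\item[\sf (C)] For each $\nu\in\Delta_l$, there is a unique shortest $w_\nu\in W$
with $w_\nu(\theta)=\nu$. Among the elements taking $\theta$ to $\nu$, it is
characterized by $w_\nu(\ap)>0$ for all $\ap\in\Pi\cap\theta^\perp$, or
equivalently by $N(w_\nu)\subset\cH$. (These are the shortest coset
representatives for the stabilizer of $\theta$, a standard parabolic subgroup
\cite[1.10, 1.12]{Hu}.)
\item[\sf (D)] If $N\subset\Delta^+$ and $\Delta^+\setminus N$ are both closed under
taking sums that are roots, then $N=N(v)$ for some $v\in W$ \cite{Papi}.
\end{itemize}

\begin{thm}\label{thm-heis}
\leavevmode
\begin{itemize}
\item[\sf (i)] The dominant elements of Heisenberg type are the elements
$w_\nu s_0$, $\nu\in\Delta_l$. Moreover, $w_{-\nu}=s_\nu w_\nu$.
\item[\sf (ii)] $w_\nu s_0$ is minimal if and only if $\nu\notin-\Pi$. It is maximal
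if and only if $\nu\notin\Pi$ and $(\nu,\theta)\ge0$.
\item[\sf (iii)] The first layer ideal of $w_\nu s_0$ is
$I_\nu=\{\theta\}\cup\{\theta-\mu\mid\mu\in N(w_\nu),\ \mu\ne\theta\}$.
\item[\sf (iv)] The map $\nu\mapsto I_\nu$ is a bijection from
$\Delta_l\setminus(-\Pi)$ onto the set of non-empty ideals contained in $\cH$.
\end{itemize}
\end{thm}
\begin{proof}
For $\gamma\in\Delta$ and $v\in W$, we have
$vs_0(\gamma)=vs_\theta(\gamma)+(\gamma,\theta^\vee)\delta$.

(i) For $\ap\in\Pi$, the root $vs_0(\ap)$ is positive if $(\ap,\theta)>0$, and equals
$v(\ap)$ otherwise. So the first claim follows from {\sf (C)}. The second does too,
because $s_\nu w_\nu=w_\nu s_\theta$ takes $\theta$ to $-\nu$ and agrees with $w_\nu$
on $\theta^\perp$.

(ii) Since $w_\nu s_0$ takes $0$ to $\nu^\vee$, the numbers $k_i$ of
Definition~\ref{def} are $k_0=1-(\theta,\nu^\vee)$ and $k_i=(\ap_i,\nu^\vee)$ for
$i\ge1$. Always $k_0\ge-1$, and $k_0\le1$ means that $(\nu,\theta)\ge0$. For
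$i\ge1$ we have $|k_i|\le1$, except that $k_i=\pm2$ when $\nu=\pm\ap_i$.

(iii) For $\gamma\in\Delta^+$, the root $w_\nu s_0(\delta-\gamma)$ is positive if
$\gamma\notin\cH$, is negative if $\gamma=\theta$, and equals
$w_\nu(\theta-\gamma)$ if $\gamma\in\cH_1$.

(iv) Let $I\subset\cH$ be a non-empty ideal. Then $\theta\in I$, and
$J=\{\theta-\gamma\mid\gamma\in I\cap\cH_1\}$ is a lower set of $\cH_1$. Put
$N=J\cup\{\theta\}$ if $\theta\in J+J$, and $N=J$ otherwise. This set is closed,
since a sum of two roots of $\cH$ can be a root only if it is $\theta$ and both
summands lie in $\cH_1$. To see that $\Delta^+\setminus N$ is closed, suppose
$\gamma_1+\gamma_2\in N$ with $\gamma_1,\gamma_2\in\Delta^+$.
\begin{itemize}
\item If $\gamma_1+\gamma_2\in J$, then one summand lies in $\cH_1$, hence in $J$.
\item Otherwise $\gamma_1+\gamma_2=\theta=\mu_1+\mu_2$ with $\gamma_i\in\cH_1$ and
$\mu_i\in J$. As $(\mu_1,\theta)>0$, we may assume $(\mu_1,\gamma_1)>0$. Then
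$\mu_1-\gamma_1=\gamma_2-\mu_2$ is a root or zero. So $\gamma_1\curle\mu_1$ or
$\gamma_2\curle\mu_2$, and again one summand lies in $J$.
\end{itemize}
By {\sf (D)} and {\sf (C)}, $N=N(w_\nu)$ for some $\nu\in\Delta_l$, and then
$I=I_\nu$.

Now let $\nu\ne\nu'$. By (iii), $I_\nu=I_{\nu'}$ if and only if $\theta^\perp$ is the
only root hyperplane separating the chambers $w_\nu^{-1}\cC$ and
$w_{\nu'}^{-1}\cC$. This means that $\theta^\perp$ is a wall of $w_\nu^{-1}\cC$ and
$w_{\nu'}=w_\nu s_\theta$, i.e., that $\nu\in\pm\Pi$ and $\nu'=-\nu$. Discarding
$-\Pi$ therefore leaves exactly one $\nu$ for each ideal.
\end{proof}

\noindent{\sf Remark.}
For $\nu>0$, the formula of \cite[Theorem\,3.12(ii)]{Pa} for $I_{-\nu}$ follows from
(iii) and the equality
\[
  N(w_{-\nu})\setminus\{\theta\}=N(w_\nu)\cup w_\nu^{-1}\bigl(N(s_\nu)\setminus\{\nu\}\bigr).
\]
Indeed, both sides lie in $\cH_1$. For $\mu\in\cH_1$ and $\gamma=w_\nu(\mu)$, the root
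$w_{-\nu}(\mu)=s_\nu(\gamma)=\gamma-\nu$ is negative exactly when $\gamma<0$ or
$\gamma\in N(s_\nu)$.

\section{Concluding remarks}\label{concl}

1. Let $\Omega$ be the stabilizer of $\cA$ in the extended affine Weyl group
$W\ltimes P^\vee$. Thiel and Williams \cite[Section\,2]{TW} show that each
$\Omega$-orbit in $P^\vee$ contains exactly one point of $Q^\vee$, and apply this
to dilations of $\cA$. Since $\Omega$ permutes $\ap_0,\dots,\ap_p$, it also
preserves $D_{mm}$, which offers another route to Question~4 of \cite{Pa}. I have
not seen this consequence stated. Lemma~\ref{key} avoids $\Omega$, and supplies
the bijection with the minimax elements at the same time.

2. The bound $1$ on the levels plays no special role. For $m\ge1$, an alcove is a
region of the arrangement $\{H_{\gamma,k}\mid\gamma\in\Delta^+,\ |k|\le m\}$ if and
only if all its levels lie between $-m$ and $m$. By Lemma~\ref{key}, the number of
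dominant regions that consist of one alcove is therefore
$\frac1f[z]\prod_{i=0}^p\sum_{k=-m}^m z^{kc_i}$.

3. The matrix descriptions of the minimax ideals in \cite[Section\,6]{Pa} were not
needed above, and we have not reproved them. Is there a similar description for
the orthogonal Lie algebras?

\end{document}
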